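\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\HH}{{\mathcal H}^{n-1}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal integrability in the $L_p$-Minkowski problem for $-n<p<0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A38, 35J96}
\keywords{$L_p$-Minkowski problem, Monge-Amp\`ere equation, non-existence}

\begin{document}

\begin{abstract}
For $-n<p<0$, we solve the $L_p$-Minkowski problem on $\sfe$ under a non-concentration condition that allows singular measures, and we exhibit a positive density in weak $L_{\frac n{n+p}}$ for which there is no solution. As a consequence, the problem is solvable for all densities in a rearrangement invariant space if and only if the space does not contain weak $L_{\frac n{n+p}}$.
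\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, $n\geq2$, with origin $o$, unit ball $B^n$ and unit sphere $\sfe$. Volume is denoted by $V$, the $k$-dimensional Hausdorff measure by $\mathcal H^k$, and $\kappa_n=V(B^n)$. By a \emph{convex body} we mean a compact convex set with interior points, and $\mathcal K_0^n$ consists of the convex bodies that contain $o$, possibly on the boundary. A convex body $K$ has the support function $h_K(y)=\max_{x\in K}\langle x,y\rangle$, and a unique exterior unit normal $\nu_K(x)$ at $\HH$ almost every $x\in\partial K$. The image of $\HH|_{\partial K}$ under $\nu_K$ is the \emph{surface area measure} $S_K$. Following Lutwak \cite{Lut}, for $p<1$ and $K\in\mathcal K_0^n$ the \emph{$L_p$-surface area measure} is
$$
dS_{K,p}=h_K^{1-p}\,dS_K.
$$

\noindent\textbf{$L_p$-Minkowski problem:} Given a finite Borel measure $\mu$ on $\sfe$, decide whether $\mu=S_{K,p}$ for some $K\in\mathcal K_0^n$.

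\medskip

If such a $K$ exists, we call $\mu$ \emph{solvable}. A function $f\geq0$ is called solvable if the measure $f\,d\HH$ is. In this case $h=h_K$ is a weak solution of
$$
h^{1-p}\det(\nabla^2h+hI)=f.
$$

For $0\leq p<1$, every non-trivial non-negative $f\in L_1(\sfe)$ is solvable, by the more general results of Chen, Li and Zhu \cite{CLZ1,CLZ0}. Measures concentrated on a great subsphere are treated in \cite{BBCY} and by Saroglou \cite{Sar2}. For $p\leq-n$, even smooth densities may fail to be solvable, see Chou and Wang \cite{CW} and Du \cite{Du}.

This paper concerns the range $-n<p<0$. Here Chou and Wang \cite{CW} handled densities lying between two positive constants, and their result was extended in \cite{BBCY}.

\begin{theorem}[Bianchi, B\"or\"oczky, Colesanti, Yang]
\label{old}
For $-n<p<0$, every non-trivial non-negative $f\in L_{\frac n{n+p}}(\sfe)$ is solvable, and the solution can be chosen to share the orthogonal symmetries of $f$.
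\end{theorem}

B\"or\"oczky and Guan \cite{BG} reproved the existence by a curvature flow, and an Orlicz version is in \cite{BBC2}. For $p<0$, Zhu \cite{Zhu} solved the problem for discrete measures in general position that are not concentrated on a closed hemisphere. Shan \cite{Shan} recently extended this to all discrete measures whose support satisfies a homological condition, and gave a planar discrete example of non-existence. To our knowledge, the integrability assumption in Theorem~\ref{old} has not been weakened, and it was not known whether $f\in L_1$ suffices, as it does for $0\leq p<1$.

Let $G$ be a closed subgroup of $O(n)$, and let $\mathcal M_G$ be the family of $G$ invariant, $o$-symmetric, compact convex subsets of $B^n$. For $t>0$, we measure the concentration of $\mu$ by
$$
m_{\mu,G}(t)=\sup\{\mu(M\cap\sfe):\,M\in\mathcal M_G,\ V(M)\leq t\},
\qquad
\Theta_{\mu,G}(t)=\frac{m_{\mu,G}(t)}{t^{|p|/n}}.
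$$
We omit $G$ from the notation when it is trivial. Bounding the measure of convex sets by a power of their volume is an idea familiar from Oberlin's affine dimension \cite{Obe}.

\begin{theorem}
\label{exist}
For $p<0$, there is $\varepsilon=\varepsilon(n,p)\in(0,1)$ with the following property. If the finite Borel measure $\mu$ on $\sfe$ is invariant under a closed subgroup $G$ of $O(n)$, and
\begin{equation}
\label{twoscale}
\Theta_{\mu,G}(t)<\varepsilon\,\Theta_{\mu,G}(T)\quad\mbox{for some }0<t<T,
\end{equation}
then $\mu=S_{K,p}$ for a $G$ invariant $K\in\mathcal K_0^n$. In particular, the conclusion holds if $\mu$ is non-trivial and
\begin{equation}
\label{liminf}
\liminf_{t\to0^+}\Theta_\mu(t)=0.
\end{equation}
\end{theorem}

By H\"older's inequality, the densities in Theorem~\ref{old} satisfy \eqref{liminf}, even with the limit in place of the lower limit (see \eqref{mI}). Our second result shows that boundedness of $\Theta_\mu$ is not enough.

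\begin{theorem}
\label{nonexist}
Let $-n<p<0$ and $e\in\sfe$. There is no $K\in\mathcal K_0^n$ whose $L_p$-surface area measure has the density
$$
f_*(u)=\left(1-\langle u,e\rangle^2\right)^{-\frac{(n-1)(n+p)}{2n}}.
$$
\end{theorem}

No symmetry or regularity of $K$ is assumed, and $o\in\partial K$ is allowed. The function $f_*$ is even, at least $1$, and analytic away from $\pm e$. It belongs to the weak Lebesgue space $L_{\frac n{n+p},\infty}$, and hence to $L_q$ for every $q<\frac n{n+p}$. Together, the two theorems settle the question of integrability.

\begin{theorem}
\label{optimal}
Let $-n<p<0$ and $r=\frac n{n+p}$.
\begin{description}
\item[(i)] Let $X$ be a rearrangement invariant Banach function space on $\sfe$. All non-trivial non-negative $f\in X$ are solvable if and only if $L_{r,\infty}\not\subset X$.
\item[(ii)] Let $\Psi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\Psi(0)=0$. All non-trivial $f\geq0$ with $\int_{\sfe}\Psi(f)\,d\HH<\infty$ are solvable if and only if
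$$
\int_1^\infty\frac{\Psi(\lambda)}{\lambda^{r+1}}\,d\lambda=\infty.
$$
\item[(iii)] Let $\phi$ be positive and non-decreasing on $(0,\kappa_n]$. All non-trivial finite measures $\mu$ with $m_\mu=O(\phi)$ are solvable if and only if $\liminf_{t\to0^+}t^{p/n}\phi(t)=0$.
\end{description}
\end{theorem}

For example, the condition $\int_{\sfe} f^r(\log(2+f))^{-\beta}\,d\HH<\infty$ guarantees a solution for non-trivial $f\geq 0$ exactly when $\beta\leq1$. Theorem~\ref{exist} also applies to measures that are neither discrete nor absolutely continuous. We write $\Omega(v,\delta)$ for the spherical cap with center $v$ and geodesic radius $\delta$.

\begin{corollary}
\label{singular}
Let $-n<p<0$.
\begin{description}
\item[(i)] A non-trivial measure $\mu$ is solvable if there are $C>0$ and $\gamma>n-2+\frac{|p|}n$ such that $\mu(\Omega(v,\delta))\leq C\delta^\gamma$ for all $v\in\sfe$ and $\delta>0$.
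\item[(ii)] The solvable measures contain an open and dense subset of the space of finite Borel measures on $\sfe$ with the weak topology.
\end{description}
\end{corollary}

\noindent{\bf Remark.} We do not characterize the individual solvable measures. Condition \eqref{liminf} fails for every measure with an atom, so it is not necessary, and the discrete results of \cite{Shan,Zhu} are not contained in ours. We also make no claim that the exponent in Corollary~\ref{singular} (i) is optimal for $n\geq3$.

\medskip

Theorem~\ref{exist} is proved in Sections~\ref{secenergy}--\ref{secexist}. The energy and its optimal center come from \cite{CW}, and are used also in \cite{BBCY,BG}. Under our hypothesis the energy need not be bounded on bodies of unit volume, so we look for a local maximizer. We treat a center on the boundary by a Lagrange multiplier, which makes it unnecessary to approximate the measure or the energy.

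Theorem~\ref{nonexist} is proved in Sections~\ref{sechalves} and \ref{secnonexist}. It is related to the obstruction of \cite{CW} for $p=-n$, which comes from deforming $K$ by linear maps. In our range, however, a positive density may have solutions with $o\in\partial K$ (see \cite{BBC1}), and the part of $S_K$ carried by $\{h_K=0\}$ is not seen by the equation. We get around this by Proposition~\ref{halves}. It is an infinitesimal form of the estimates of Meyer and Pajor \cite{MP} and Meyer and Reisner \cite{MR} for the halves of a polar body, and its proof matches parallel sections by volume as in Ball \cite{Ball}. Saroglou \cite{Sar1} applied such estimates to a Minkowski type equation, in directions where the two halves have equal volume. Our direction is prescribed, and we remove the ratio of the two volumes by taking a geometric mean. For $p=0$, a geometric mean also appears in the necessary condition of B\"or\"oczky and Heged\H{u}s \cite{BH}.

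\section{Preparation}

We denote the centroid of a convex body $K$ by $\sigma(K)$, and the polar of an $o$-symmetric convex body $M$ by $M^*=\{y:\,h_M(y)\leq1\}$. The next two lemmas are classical, see Schneider \cite{Sch}. The bounds in Lemma~\ref{basic} (ii) are given by John's theorem and the Blaschke-Santal\'o inequality.

\begin{lemma}
\label{basic}
Let $K$, $L$ and $M$ be convex bodies in $\R^n$.
\begin{description}
\item[(i)] If $\sigma(K)=o$, then $-K\subset nK$.
\item[(ii)] If $M=-M$, then $n^{-n/2}\kappa_n^2\leq V(M)V(M^*)\leq\kappa_n^2$.
\item[(iii)] (Minkowski's inequality) $\int_{\sfe}h_L\,dS_K\geq nV(K)^{\frac{n-1}n}V(L)^{\frac1n}$, and equality holds for $L=K$.
\end{description}
\end{lemma}

Part (iii) is also valid, trivially, in dimension one.

\begin{lemma}[Alexandrov]
\label{Alexandrov}
Let $K$ be a convex body, let $g$ be continuous on $\sfe$, and let
$$
K_t=\{x\in\R^n:\,\langle x,u\rangle\leq h_K(u)+tg(u)\mbox{ for all }u\in\sfe\}.
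$$
Then $K_t$ is a convex body for small $|t|$, it tends to $K$ in the Hausdorff metric as $t\to0$, and
$$
\left.\frac d{dt}V(K_t)\right|_{t=0}=\int_{\sfe}g\,dS_K.
$$
\end{lemma}

For a non-negative $f\in L_1(\sfe)$ and $0<t\leq n\kappa_n$, let
$$
I_f(t)=\sup\left\{\int_\omega f\,d\HH:\ \omega\subset\sfe\mbox{ Borel},\ \HH(\omega)\leq t\right\}.
$$
For $r>1$, a function $g\geq0$ lies in $L_{r,\infty}$ if and only if $I_g(t)=O(t^{1-1/r})$. If $M$ is convex and $o\in M$, then $M$ contains the cone over $M\cap\sfe$ with apex $o$, so that
\begin{equation}
\label{cone}
\HH(M\cap\sfe)\leq nV(M).
\end{equation}
Consequently,
\begin{equation}
\label{mI}
m_\mu(t)\leq I_f(nt)\quad\mbox{if }d\mu=f\,d\HH\mbox{ and }0<t\leq\kappa_n.
\end{equation}
Banach function spaces are understood as in Bennett and Sharpley \cite{BS}.

\begin{lemma}[Hardy, Littlewood, P\'olya]
\label{HLP}
Let $f,g\geq0$ be integrable on $\sfe$, and let $I_g\leq I_f$.
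\begin{description}
\item[(i)] Every rearrangement invariant Banach function space containing $f$ contains $g$.
\item[(ii)] $\int\Psi(g)\,d\HH\leq\int\Psi(f)\,d\HH$ for any $\Psi$ as in Theorem~\ref{optimal} (ii).
\end{description}
\end{lemma}

For (i), see \cite[Chapter 2, Section 4]{BS}. Part (ii) holds because $\int(f-\lambda)_+\,d\HH=\sup_t(I_f(t)-\lambda t)$ for $\lambda\geq0$, and $\Psi$ is a positive superposition of the functions $(\,\cdot\,-\lambda)_+$.

\section{The energy and its optimal center}
\label{secenergy}

In Sections~\ref{secenergy}--\ref{secexist}, we fix $p<0$, a closed subgroup $G$ of $O(n)$, and a non-trivial finite $G$ invariant Borel measure $\mu$ on $\sfe$. For a convex body $K$, let
$$
\Phi(K)=\inf_{\xi\in\inte K}\int_{\sfe}\big(h_K(u)-\langle\xi,u\rangle\big)^p\,d\mu(u),
\qquad
J(K)=V(K)^{|p|/n}\,\Phi(K).
$$
Both are positive and finite, and $J$ is invariant under translations and dilations. For a fixed $\xi\in\inte K$, the integral is defined and continuous in a neighborhood of $K$, so $\Phi$ is upper semicontinuous. If $L=-L$, then $h_L(u)-\langle\xi,u\rangle\leq2h_L(u)$ for $\xi\in L$, and therefore
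\begin{equation}
\label{symlower}
\Phi(L)\geq2^p\int_{\sfe}h_L^p\,d\mu.
\end{equation}

\begin{lemma}
\label{center}
Let $K$ be a $G$ invariant convex body. After translating $K$ by a suitable vector fixed by $G$, we have $o\in K$, and there is a finite $G$ invariant Borel measure $\tilde\mu$ on $\sfe$ such that $d\mu=h_K^{1-p}\,d\tilde\mu$ and
\begin{equation}
\label{tangent}
\Phi(L)\geq\Phi(K)+p\int_{\sfe}(h_L-h_K)\,d\tilde\mu
\quad\mbox{for every convex body }L.
\end{equation}
\end{lemma}
\proof With the convention $0^p=\infty$, the function
$$
F(\xi)=\int_{\sfe}\big(h_K(u)-\langle\xi,u\rangle\big)^p\,d\mu(u)
$$
is convex on $K$ and finite on $\inte K$. By Fatou's lemma it is lower semicontinuous, so it attains its minimum on $K$. Approaching a minimizer along a segment from an interior point, we see by convexity that the minimum is $\Phi(K)$. The minimizers form a $G$ invariant compact convex set, and averaging over $G$ gives a minimizer fixed by $G$. We translate this point to $o$ and write $h=h_K$. Then $\Phi(K)=\int h^p\,d\mu<\infty$, and hence $\mu(\{h=0\})=0$.

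Let $x\in\inte K$. The difference quotients
$$
\frac{(h(u)-t\langle x,u\rangle)^p-h(u)^p}t,\qquad0<t\leq1,
$$
are $\mu$ integrable, and their integrals are non-negative by the minimality of $o$. As $t$ decreases to $0$, they decrease to $|p|\,h(u)^{p-1}\langle x,u\rangle$ wherever $h(u)>0$. By monotone convergence, the limit is integrable and
\begin{equation}
\label{KKT}
\int_{\sfe}h(u)^{p-1}\langle x,u\rangle\,d\mu(u)\geq0.
\end{equation}
If $x+2\delta B^n\subset K$, then $\langle x,u\rangle\leq-\delta$ whenever $h(u)\leq\delta$. Thus $h^{p-1}$ itself is $\mu$ integrable, and we may define
$$
b=-\int_{\sfe}h(u)^{p-1}u\,d\mu(u).
$$
This vector is fixed by $G$, and $h(b)=0$ by \eqref{KKT}. Let $\tilde\mu$ be the measure $h^{p-1}\,d\mu$ to which, if $b\neq o$, we add an atom of mass $\|b\|$ at $b/\|b\|$. Then $\tilde\mu$ is $G$ invariant, $h^{1-p}\,d\tilde\mu=d\mu$, and $\int u\,d\tilde\mu(u)=o$.

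Now let $\xi\in\inte L$ and $k=h_{L-\xi}>0$. Convexity gives $k^p\geq h^p+p\,h^{p-1}(k-h)$ on $\{h>0\}$. Since $p<0$ and $k(b)-h(b)\geq0$, we obtain
$$
\int k^p\,d\mu\geq\Phi(K)+p\int(k-h)h^{p-1}\,d\mu\geq\Phi(K)+p\int(k-h)\,d\tilde\mu.
$$
Here $\int k\,d\tilde\mu=\int h_L\,d\tilde\mu$, so taking the infimum over $\xi$ proves \eqref{tangent}. Q.E.D.

\section{The variational formula at a local maximizer}

\begin{prop}
\label{EL}
If $K$ is a local maximizer of $J$ among the $G$ invariant convex bodies, then $\mu=S_{K',p}$ for a $G$ invariant $K'\in\mathcal K_0^n$ homothetic to $K$.
\end{prop}
\proof We translate $K$ and choose $\tilde\mu$ according to Lemma~\ref{center}. For a continuous $G$ invariant function $g$, the bodies $K_t$ of Lemma~\ref{Alexandrov} are $G$ invariant and satisfy $h_{K_t}\leq h_K+tg$. As $p<0$, inequality \eqref{tangent} shows that for small $|t|$,
$$
V(K_t)^{|p|/n}\left(\Phi(K)+pt\int g\,d\tilde\mu\right)\leq J(K_t)\leq J(K).
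$$
The left hand side equals $J(K)$ at $t=0$, so its derivative vanishes there. By Lemma~\ref{Alexandrov}, this means
$$
\int g\,d\tilde\mu=\lambda\int g\,dS_K,\qquad\mbox{where }\lambda=\frac{\Phi(K)}{nV(K)}>0.
$$
Both measures are $G$ invariant, so averaging over $G$ extends the identity to all continuous $g$. Hence $\tilde\mu=\lambda S_K$ and $\mu=\lambda S_{K,p}$, and we may take $K'=\lambda^{\frac1{n-p}}K$. Q.E.D.

\section{Proof of Theorem~\ref{exist}}
\label{secexist}

We write $m=m_{\mu,G}$ and $\Theta=\Theta_{\mu,G}$, and set
$$
\Lambda=n^{n+1}\,2^{n+\frac n{|p|}},\qquad\varepsilon=\frac12\left(2n^{3/2}\Lambda\right)^p.
$$
Assume \eqref{twoscale}, and define $\varrho>0$ by
\begin{equation}
\label{rho}
(n\Lambda\varrho)^n\kappa_n^2=t.
\end{equation}
Let $\mathcal F$ be the family of $G$ invariant convex bodies $K$ with $V(K)=1$, $\sigma(K)=o$ and $\varrho B^n\subset K$. These bodies are uniformly bounded, so $\mathcal F$ is compact by the Blaschke selection theorem. We show that the maximum of $\Phi$ on $\mathcal F$ is attained at a body that does not touch $\varrho B^n$.

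\begin{lemma}
\label{large}
The family $\mathcal F$ is non-empty, and
$$
\max_{\mathcal F}\Phi>2(n\Lambda)^{|p|}\kappa_n^{2|p|/n}\,\Theta(t).
$$
\end{lemma}
\proof The maximum exists once $\mathcal F\neq\emptyset$, as $\Phi$ is upper semicontinuous. By \eqref{twoscale}, there is $M\in\mathcal M_G$ with $V(M)\leq T$ and
$$
T^{p/n}\mu(M\cap\sfe)>\Theta(t)/\varepsilon.
$$
In particular $\mu(M\cap\sfe)>m(t)$, which forces $V(M)>t$. The body $L=M^*$ contains $B^n$, and Lemma~\ref{basic} (ii) and \eqref{rho} give
$$
n^{-n/2}\kappa_n^2/T\leq V(L)\leq\kappa_n^2/t\leq\varrho^{-n}.
$$
Thus $V(L)^{-1/n}L\in\mathcal F$. Since $h_L\leq1$ on $M$, it follows from \eqref{symlower} that
$$
\max_{\mathcal F}\Phi\geq J(L)\geq2^pV(L)^{|p|/n}\mu(M\cap\sfe)>(2\sqrt n)^p\kappa_n^{2|p|/n}\,\Theta(t)/\varepsilon,
$$
which is the claim by the choice of $\varepsilon$. Q.E.D.

\begin{lemma}
\label{barrier}
If $K$ maximizes $\Phi$ on $\mathcal F$, then $\min_{\sfe}h_K>\varrho$.
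\end{lemma}
\proof Suppose that $h_K(v)=\varrho$ for some $v\in\sfe$. Let $C=K\cap(-K)$. By Lemma~\ref{basic} (i), we have $\varrho B^n\subset C\subset K\subset nC$. Hence $h_C(v)=\varrho$ and $n^{-n}\leq V(C)\leq1$. We compare $K$ with the thicker body
$$
L={\rm conv}\,(C\cup\Lambda\varrho B^n),\qquad h_L=\max\{h_C,\Lambda\varrho\}\mbox{ on }\sfe.
$$
From $\Lambda\varrho B^n\subset L\subset\Lambda C$ we get $V(L)\leq\Lambda^n$ and $V(L)^{-1/n}L\in\mathcal F$. Therefore $J(L)\leq\Phi(K)$.

The central section $C\cap v^\bot$ is the largest section of $C$ parallel to $v^\bot$, so $V(C)\leq2\varrho\,\HH(C\cap v^\bot)$. The body $L$ contains the double cone over this section with apexes $\pm\Lambda\varrho v$, whence
$$
V(L)\geq\frac{2\Lambda\varrho}n\,\HH(C\cap v^\bot)\geq\frac\Lambda n\,V(C)\geq2^{n+\frac n{|p|}}.
$$
Together with \eqref{symlower}, this yields
\begin{equation}
\label{absorb}
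\int_{\sfe}h_L^p\,d\mu\leq2^{|p|}V(L)^{p/n}J(L)\leq\frac12\,\Phi(K).
\end{equation}

Next let $M=B^n\cap\Lambda\varrho\,C^*\in\mathcal M_G$. By Lemma~\ref{basic} (ii) and \eqref{rho}, we have $V(M)\leq(\Lambda\varrho)^n\kappa_n^2n^n=t$. On $\sfe\backslash M$ the functions $h_C$ and $h_L$ agree, while $h_C\geq\varrho$ on $\sfe\cap M$. Using \eqref{absorb}, we find
$$
\Phi(K)\leq\int_{\sfe}h_C^p\,d\mu\leq\int_{\sfe}h_L^p\,d\mu+\varrho^p\mu(M\cap\sfe)\leq\frac12\,\Phi(K)+\varrho^pm(t).
$$
Thus $\Phi(K)\leq2\varrho^pm(t)=2(n\Lambda)^{|p|}\kappa_n^{2|p|/n}\Theta(t)$, contradicting Lemma~\ref{large}. Q.E.D.

\medskip

\emph{Proof of Theorem~\ref{exist}.} Let $K$ maximize $\Phi$ on $\mathcal F$. By Lemma~\ref{barrier} and the continuity of volume and centroid, $V(L)^{-1/n}(L-\sigma(L))\in\mathcal F$ for every $G$ invariant convex body $L$ close enough to $K$. Hence $J(L)\leq J(K)$ for these $L$, and Proposition~\ref{EL} provides the solution.

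Finally, $\Theta_{\mu,G}\leq\Theta_\mu$ and $\Theta_{\mu,G}(\kappa_n)=\kappa_n^{p/n}\mu(\sfe)$. So for non-trivial $\mu$, condition \eqref{liminf} implies \eqref{twoscale} with $T=\kappa_n$. Q.E.D.

\section{An inequality for the two halves of a convex body}
\label{sechalves}

We fix $e\in\sfe$, and write $x=(x',x_n)$ with $x'\in e^\bot$ and $x_n=\langle x,e\rangle$. Let $K$ be a convex body with $h_K(e)>0$ and $h_K(-e)>0$. We set
$$
V_\pm=V(\{x\in K:\,\pm x_n\geq0\}),\qquad
\ell(y)=\max\{\lambda\geq0:\,h_K(y-\lambda e)\leq h_K(y)\}.
$$
Since $h_K(y-\lambda e)\geq\lambda h_K(-e)-h_K(-y)$, the function $\ell$ is finite on $\R^n$. It is non-negative, upper semicontinuous, and positively homogeneous of degree one.

\begin{prop}
\label{halves}
With this notation,
$$
\int_{\partial K\cap\{x_n>0\}}x_n\,\ell(\nu_K(x))\,d\HH(x)\leq\frac{V_+}{V_-}\,V(K).
$$
\end{prop}
\proof Let $a=h_K(e)$, $b=h_K(-e)$ and $c=V_-/V_+$. For $-b<t<a$, the section $K(t)=\{z\in e^\bot:\,(z,t)\in K\}$ has positive area $A(t)=\HH(K(t))$, which is continuous in $t$. We define the increasing homeomorphism $\tau:[0,a]\to[0,b]$ by
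$$
\int_{-\tau(t)}^0A=c\int_0^tA.
$$
It is $C^1$ on $[0,a)$, with
\begin{equation}
\label{tau}
\tau'(t)=\frac{cA(t)}{A(-\tau(t))}.
\end{equation}
In particular, $\tau'(0)=c$ and $\tau'$ is integrable, and $\theta(t)=t/\tau(t)$ is bounded on $(0,a]$. Put $\chi(t)=t+t\theta(t)$ for $0<t\leq a$, and $\chi(t)=0$ for $t\leq0$. This function is absolutely continuous, and $\chi'=1+2\theta-\theta^2\tau'$ on $(0,a)$. Write $\nu_K(x)=\nu=(\nu',\nu_n)$. Integration along the chords of $K$ parallel to $e$ gives
\begin{equation}
\label{divergence}
\int_{\partial K\cap\{x_n>0\}}\chi(x_n)\,\nu_n\,d\HH=\int_K\chi'(x_n)\,dx=\int_0^a\chi'(t)A(t)\,dt.
\end{equation}

Let $x\in\partial K$ have a unique exterior unit normal $\nu$, and let $t=x_n>0$. If $t=a$, then $\nu=e$ and $\ell(e)=1+a/b$, so
\begin{equation}
\label{top}
t\,\ell(\nu)=\chi(t)\,\nu_n.
\end{equation}
If $t<a$, then $\nu'\neq o$, and $\nu'$ is an exterior normal of $K(t)$ at $x'$. With $\tau=\tau(t)$, the definition of $\ell$ implies
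$$
h_{K(-\tau)}(\nu')-\tau\big(\nu_n-\ell(\nu)\big)\leq h_K(\nu-\ell(\nu)e)\leq h_K(\nu)=h_{K(t)}(\nu')+t\nu_n.
$$
Multiplying by $\theta(t)$ and rearranging, we obtain
\begin{equation}
\label{side}
t\,\ell(\nu)\leq\theta(t)\big(h_{K(t)}(\nu')-h_{K(-\tau)}(\nu')\big)+\chi(t)\,\nu_n.
\end{equation}

We integrate \eqref{top} and \eqref{side}. The tangential gradient of $x_n$ on $\partial K$ has length $\|\nu'\|$, so the coarea formula and \eqref{divergence} lead to
\begin{equation}
\label{integrated}
\int_{\partial K\cap\{x_n>0\}}x_n\,\ell(\nu)\,d\HH\leq\int_0^a\big(\theta(t)Q(t)+\chi'(t)A(t)\big)\,dt,
\end{equation}
where, with surface area measures taken in $e^\bot$,
$$
Q(t)=\int_{\sfe\cap e^\bot}\big(h_{K(t)}-h_{K(-\tau(t))}\big)\,dS_{K(t)}.
$$
Minkowski's inequality in $e^\bot$, the estimate $1-x\leq-\log x$ and \eqref{tau} show that
$$
Q(t)\leq(n-1)A(t)\left(1-\left(\frac{A(-\tau(t))}{A(t)}\right)^{\frac1{n-1}}\right)\leq A(t)\log\frac{\tau'(t)}c.
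$$
Using $\log x\leq x-1$ twice, we also have
$$
\theta\log\frac{\tau'}c=\theta\log(\theta\tau')+\theta\log\frac1{c\,\theta}\leq\theta^2\tau'-2\theta+\frac1c=1+\frac1c-\chi'.
$$
Therefore the right hand side of \eqref{integrated} is at most $(1+\frac1c)V_+=V(K)V_+/V_-$. Q.E.D.

\section{Proof of Theorem~\ref{nonexist}}
\label{secnonexist}

Let $s=\frac{n+p}n\in(0,1)$, so that $1-s=\frac{|p|}n$ and $f_*(u)=\|u'\|^{-(n-1)s}$. The extension of $f_*$ that is homogeneous of degree $-(n+p)$ is
$$
w(y)=\|y\|^{-n-p}f_*(y/\|y\|)=\|y'\|^{-(n-1)s}\,\|y\|^{-s}.
$$
We need the following property of $w$ along lines parallel to $e$.

\begin{lemma}
\label{line}
If $z\in e^\bot\backslash\{o\}$ and $\alpha<\beta$, then
$$
(1-s)\int_\alpha^\beta w(z,t)\,dt<(\beta-\alpha)\sqrt{w(z,\alpha)\,w(z,\beta)}.
$$
\end{lemma}
\proof The function $\omega(t)=w(z,t)$ is a positive multiple of $(\|z\|^2+t^2)^{-s/2}$. Thus
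$$
(t\omega)'=\left(1-\frac{st^2}{\|z\|^2+t^2}\right)\omega>(1-s)\,\omega,
$$
and the left hand side in the lemma is less than $\beta\omega(\beta)-\alpha\omega(\alpha)$. Moreover,
$$
(\beta-\alpha)\sqrt{\omega(\alpha)\omega(\beta)}-\beta\omega(\beta)+\alpha\omega(\alpha)
=\left(\sqrt{\omega(\alpha)}-\sqrt{\omega(\beta)}\right)\left(\beta\sqrt{\omega(\beta)}+\alpha\sqrt{\omega(\alpha)}\right).
$$
Now $\omega$ is even and decreasing in $|t|$, while $t\sqrt{\omega(t)}$ is odd and increasing. Hence both factors on the right have the sign of $\alpha+\beta$, and their product is non-negative. Q.E.D.

\medskip

\emph{Proof of Theorem~\ref{nonexist}.} Suppose that $dS_{K,p}=f_*\,d\HH$ for some $K\in\mathcal K_0^n$, and write $h=h_K$. Since $f_*>0$, the set $\{h=0\}\cap\sfe$ has $\HH$ measure zero, and
\begin{equation}
\label{SK}
dS_K=h^{p-1}f_*\,d\HH\quad\mbox{on }\{h>0\}\cap\sfe.
\end{equation}
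Consider the closed convex set $P=\{y\in\R^n:\,h(y)\leq1\}$. It may be unbounded, and it contains $\delta B^n$ for some $\delta>0$. By \eqref{SK} and polar coordinates,
\begin{equation}
\label{volume}
V(K)=\frac1n\int_{\sfe}h\,dS_K=\frac1n\int_{\{h>0\}\cap\sfe}h^pf_*\,d\HH=(1-s)\int_Pw(y)\,dy.
\end{equation}
If $h(e)=0$, then $P$ contains $\delta B^n+[0,\infty)e$, and the last integral diverges because $s<1$. Thus $h(e)>0$, and similarly $h(-e)>0$. In particular, Proposition~\ref{halves} applies.

Let $D$ be the relative interior of the orthogonal projection of $P$ to $e^\bot$. For $z\in D$, the set $\{t:\,(z,t)\in P\}$ is a compact interval $[\alpha(z),\beta(z)]$ of positive length. Here $\beta$ is concave and $\beta(o)>0$. We claim that
\begin{equation}
\label{upper}
\int_D\big(\beta(z)-\alpha(z)\big)\,w(z,\beta(z))\,dz\leq\frac{V_+}{V_-}\,V(K).
\end{equation}

For $z\in D$, let $y=(z,\beta(z))$ and $u=y/\|y\|$. Then $h(y)=1$ and $\ell(y)=\beta(z)-\alpha(z)$. The map $z\mapsto u$ is injective and locally Lipschitz. Let $D'\subset D$ be the set of full measure where $\beta$ is differentiable, and let $U\subset\sfe$ be its image. For $z\in D'$, concavity gives
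$$
j(z):=\beta(z)-\langle z,\nabla\beta(z)\rangle\geq\beta(o)>0,
$$
and the Jacobian of $z\mapsto u$ is $j(z)\|y\|^{-n}$.

Let $x\in\partial K$ have the exterior normal $u\in U$. Then $\langle x,\cdot\rangle\leq1$ on $P$, with equality at $y$. Differentiating along the graph of $\beta$, we get $x'=-x_n\nabla\beta(z)$, and hence $x_n=1/j(z)>0$. We discard the other points of $\partial K\cap\{x_n>0\}$, where the integrand of Proposition~\ref{halves} is non-negative. By \eqref{SK} and the area formula,
\begin{align*}
\frac{V_+}{V_-}\,V(K)&\geq\int_{\nu_K^{-1}(U)}x_n\,\ell(\nu_K(x))\,d\HH(x)
=\int_U\frac{\ell(u)}{j(z)}\,h(u)^{p-1}f_*(u)\,d\HH(u)\\
&=\int_{D'}\frac{\ell(y)}{\|y\|}\,\|y\|^{1-p}f_*(u)\,\|y\|^{-n}\,dz=\int_{D'}\ell(y)\,w(y)\,dz.
\end{align*}
This proves \eqref{upper}. The same argument with $-e$ in place of $e$ gives
\begin{equation}
\label{lower}
\int_D\big(\beta(z)-\alpha(z)\big)\,w(z,\alpha(z))\,dz\leq\frac{V_-}{V_+}\,V(K).
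\end{equation}
Combining \eqref{volume}, Lemma~\ref{line}, the Cauchy-Schwarz inequality, \eqref{upper} and \eqref{lower}, we arrive at
$$
V(K)=(1-s)\int_D\int_{\alpha(z)}^{\beta(z)}w(z,t)\,dt\,dz
<\int_D(\beta-\alpha)\sqrt{w(z,\alpha)\,w(z,\beta)}\,dz\leq V(K),
$$
which is absurd. Q.E.D.

\section{Proofs of Theorem~\ref{optimal} and Corollary~\ref{singular}}

\emph{Proof of Theorem~\ref{optimal}.} For $\lambda\geq1$, the set $\{f_*>\lambda\}$ consists of two caps whose radius is comparable to $\lambda^{-r/(n-1)}$. Its measure is therefore comparable to $\lambda^{-r}$. It follows that the decreasing rearrangement of $f_*$ is comparable to $t^{-1/r}$, that $f_*\in L_{r,\infty}$, and that
\begin{equation}
\label{Istar}
I_{f_*}(t)\leq C\,t^{|p|/n}\quad\mbox{for }0<t\leq n\kappa_n,
\end{equation}
where $C$ depends on $n$ and $p$. On the other hand, let $f\geq0$ be non-trivial, integrable and not solvable. Then \eqref{twoscale} fails for trivial $G$, $T=\kappa_n$ and every $t<\kappa_n$. By \eqref{mI}, there is $c>0$ such that
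\begin{equation}
\label{Ibad}
I_f(t)\geq c\,t^{|p|/n}\quad\mbox{for }0<t\leq n\kappa_n.
\end{equation}

For (i), if $L_{r,\infty}\subset X$, then $f_*\in X$ is not solvable by Theorem~\ref{nonexist}. Conversely, suppose that some non-trivial non-negative $f\in X\subset L_1$ is not solvable. For any $g\in L_{r,\infty}$, inequality \eqref{Ibad} shows that $I_{|g|}$ is bounded by a multiple of $I_f$. Hence $g\in X$ by Lemma~\ref{HLP} (i).

For (ii), let $\eta>0$. The substitution $\lambda=t^{-1/r}$ shows that $\int\Psi(\eta f_*)\,d\HH$ is finite if and only if $\int_1^\infty\Psi(\lambda)\lambda^{-r-1}\,d\lambda$ is finite. If the latter integral converges, then $f_*$ is a counterexample. Conversely, suppose that $f\geq0$ is non-trivial and not solvable, and that $\int\Psi(f)\,d\HH<\infty$. Then $f\in L_1$, and $I_{\eta f_*}\leq I_f$ for small $\eta$ by \eqref{Istar} and \eqref{Ibad}. Lemma~\ref{HLP} (ii) gives $\int\Psi(\eta f_*)\,d\HH<\infty$, so the integral in (ii) converges.

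For (iii), if the lower limit is zero, then $m_\mu=O(\phi)$ implies \eqref{liminf}. Otherwise $t^{|p|/n}=O(\phi(t))$ on $(0,\kappa_n]$. By \eqref{mI} and \eqref{Istar}, the measure $d\mu=f_*\,d\HH$ then satisfies $m_\mu=O(\phi)$, and it is not solvable. Q.E.D.

\medskip

\emph{Proof of Corollary~\ref{singular}.} For (i), we may assume that $\gamma\leq n-1$. The constants $c_i$ below depend only on $n$, $\gamma$ and $C$. Let $t<\kappa_n$, and let $M\in\mathcal M$ satisfy $V(M)\leq t$. Enlarging $M$ within $\mathcal M$, we may assume that $V(M)=t$. Let $\delta B^n$ be the largest centered ball in $M$. As $M\subset B^n$ lies in a slab of width $2\delta$, we have $t\leq2\kappa_{n-1}\delta$.

Take a maximal subset of $M\cap\sfe$ with mutual geodesic distances greater than $\delta$, and let $N$ be its cardinality. The caps of radius $\delta/2$ around its points are disjoint and lie in $M+\delta B^n\subset2M$. Hence $N\leq c_1t\delta^{1-n}$ by \eqref{cone}. The caps of radius $\delta$ around the same points cover $M\cap\sfe$, so
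$$
\mu(M\cap\sfe)\leq c_2\,t\,\delta^{\gamma-n+1}\leq c_3\,t^{\gamma-n+2}.
$$
Since $\gamma-n+2>|p|/n$, condition \eqref{liminf} holds.

For (ii), let $\mathcal U$ be the set of measures $\mu$ such that
$$
m_\mu(t)<\varepsilon\,(t/\kappa_n)^{|p|/n}\mu(\sfe)\quad\mbox{for some }t\in(0,\kappa_n).
$$
Its elements are solvable by Theorem~\ref{exist} with $T=\kappa_n$. By \eqref{mI}, it contains all measures with a positive continuous density, so it is weakly dense.

To see that $\mathcal U$ is open, it suffices to check that $\mu\mapsto m_\mu(t)$ is upper semicontinuous. Let $\mu_k$ tend weakly to $\mu$, and let $M_k\in\mathcal M$ satisfy $V(M_k)\leq t$. Passing to a subsequence, we may assume that $M_k$ tends to some $M\in\mathcal M$ with $V(M)\leq t$. For any $\delta>0$, the closed set $M+\delta B^n$ contains $M_k$ for large $k$, so
$$
\limsup_{k\to\infty}\mu_k(M_k\cap\sfe)\leq\mu\big((M+\delta B^n)\cap\sfe\big).
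$$
As $\delta\to0^+$, the right hand side tends to $\mu(M\cap\sfe)\leq m_\mu(t)$. Q.E.D.

\end{document}
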